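\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\dir}{dir}

\begin{document}

\title{Shelling face lattices of permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner and Wachs proved in 1983 that face lattices of convex polytopes are CL-shellable. Whether the stronger property of EL-shellability holds has been unknown even for the permutohedron, whose face lattice $\Omega_n$ consists of ordered set partitions. Rossi conjectured that $\Omega_n$ is EL-shellable, and Sagan and Sundaram asked the same about its $d$-divisible analogue $\Omega_n^{(d)}$. We settle both problems with one explicit labeling. As in Karp and Machacek's shelling of the $m=1$ amplituhedron, we split the cover relations into two types and place the labels of the bottom edges between them. We then use this principle to show that every perfectly centered polytope has an EL-shellable face lattice. This covers all orbit polytopes of finite reflection groups, and their polars. Finally, we show that the face lattices of finite buildings and of pure vertex-decomposable complexes are dual EL-shellable.
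\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent Let $\Omega_n$ denote the face lattice of the {\itshape permutohedron}, the convex hull of all permutations of $(1,\dots,n)\in\R^n$. Its minimum $\hat0$ is the empty face. Its other elements are the {\itshape ordered set partitions} $A_1|\cdots|A_k$ of $\{1,\dots,n\}$, and one moves up in $\Omega_n$ by merging adjacent blocks. For a divisor $d$ of $n$, Sagan and Sundaram \cite{SS} studied the subposet $\Omega_n^{(d)}$ formed by $\hat0$ and the ordered set partitions whose block sizes are all divisible by $d$. Thus $\Omega_n^{(1)}=\Omega_n$.

There are two standard ways to shell a poset lexicographically. An {\itshape EL-labeling} \cite{Bj80} gives a single label to each edge of the Hasse diagram, while in a {\itshape CL-labeling} the label may depend on the chain by which the edge is reached. Bj\"orner and Wachs \cite{BW83} showed that the face lattice of any convex polytope is CL-shellable, and Sagan and Sundaram showed the same for $\Omega_n^{(d)}$ by giving a recursive atom ordering. These results do not supply EL-labelings, since Li \cite{Li1} found graded CL-shellable posets which have none.

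Sagan and Sundaram asked whether $\Omega_n^{(d)}$ has an EL-labeling \cite[Question 2.8]{SS}. For $d=1$, Rossi found EL-labelings by computer when $n=3,4,5$, and conjectured that they exist for all $n$ \cite[Conjecture 8.7]{Ro}. Our first result answers the question and proves the conjecture:

\begin{theorem}\label{thm:omega}
The lattice $\Omega_n^{(d)}$ is EL-shellable for every $n\ge1$ and every divisor $d$ of $n$. In particular, the face lattice of the permutohedron is EL-shellable.
\end{theorem}

Every interval of $\Omega_n^{(d)}$ avoiding $\hat0$ is a Boolean algebra, so the difficulty comes from the minimum. Karp and Machacek \cite{KM} also had to deal with an adjoined minimum when shelling the face poset of the $m=1$ amplituhedron. They divided the cover relations into types $\alpha$ and $\beta$, and ordered the labels so that
\begin{equation}\label{eq:sandwich}
\text{labels of type $\alpha$}\;\prec\;\text{labels of edges leaving $\hat0$}\;\prec\;\text{labels of type $\beta$}.
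\end{equation}
An increasing chain from $\hat0$ can then never use an edge of type $\alpha$, and this determines its atom. We isolate their argument in Lemma~\ref{lem:threshold}, and all of our labelings are built on it. The main task in each case is to order the edges of type $\alpha$ among themselves.

For polytopes there is a geometric way to do this. A polytope is {\itshape perfectly centered} \cite{Br,FW} if the orthogonal projection of the origin onto the affine hull of each nonempty face lies in the relative interior of that face. We label each cover relation by a real number computed from these projections, whose sign is the type.

\begin{theorem}\label{thm:centered}
If $P$ is a perfectly centered polytope, then the face lattice of $P$ and its dual lattice are both EL-shellable.
\end{theorem}

As a consequence, Rossi's conjecture holds in every finite Coxeter type, with a uniform proof, and without any genericity assumption on the orbit:

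\begin{corollary}\label{cor:orbit}
Let $W$ be a finite reflection group acting on a Euclidean space $V$, and let $x\in V$. Then the face lattice of $\conv(Wx)$ and its dual lattice are both EL-shellable.
\end{corollary}

Besides the $W$-permutohedra, these polytopes include the hypersimplices and all regular polytopes. We also deduce a statement for finite buildings (Corollary~\ref{cor:building}).

Finally, we turn to simplicial complexes. Bj\"orner and Wachs \cite{BW83} showed that a pure complex is shellable if and only if its face lattice is dual CL-shellable. We obtain an EL-labeling under the stronger hypothesis of vertex decomposability, introduced by Provan and Billera \cite{PB}:

\begin{theorem}\label{thm:vd}
Let $\Delta$ be a pure vertex-decomposable simplicial complex. Then the poset of faces of $\Delta$, ordered by reverse inclusion and with a minimum adjoined, is EL-shellable.
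\end{theorem}

For example, all nestohedra and all generalized associahedra have EL-shellable face lattices (Corollary~\ref{cor:vd}).

The paper proceeds as follows. In Section~\ref{sec:EL} we establish two general lemmas and prove Theorem~\ref{thm:omega}. In Section~\ref{sec:centered} we prove Theorem~\ref{thm:centered} and apply it to reflection groups and buildings. In Section~\ref{sec:vd} we prove Theorem~\ref{thm:vd}.

\section{EL-labeling}\label{sec:EL}

\subsection{Notation and background}

We write $[n]:=\{1,\dots,n\}$, and $x\lessdot y$ when $y$ covers $x$. All posets are finite and {\itshape graded}, meaning that all maximal chains have the same length. For a poset $Q$, we let $\widehat Q$ denote $Q$ with a new minimum $\hat0$ adjoined. See \cite{Wa} for poset topology and \cite{Zi} for polytopes.

\begin{definition}[\cite{Bj80,Wa}]\label{def:EL}
An {\itshape edge labeling} of $Q$ is a map $\lambda$ from the cover relations of $Q$ to a totally ordered set $(\Lambda,\preceq)$. A saturated chain is {\itshape increasing} if its labels strictly increase from bottom to top. We call $\lambda$ an {\itshape EL-labeling} if for all $x<y$ in $Q$:
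\begin{enumerate}[label=(EL\arabic*),leftmargin=48pt,itemsep=2pt]
\item\label{EL1} the interval $[x,y]$ has exactly one increasing maximal chain; and
\item\label{EL2} the first edge of this chain has a strictly smaller label than every other edge $x\lessdot z$ with $z\le y$.
\end{enumerate}
A bounded poset with an EL-labeling is {\itshape EL-shellable}.
\end{definition}

Some authors allow $\Lambda$ to be partially ordered, or work with weakly increasing chains. Our label sets are totally ordered, and consecutive edges will never have equal labels. Hence our results hold under each of these conventions, and the labels may be replaced by integers.

\subsection{Two criteria}

The first lemma reduces Definition~\ref{def:EL} to a comparison between neighboring edges. It is in the spirit of recursive atom orderings \cite{BW83}, and of their root-independent version studied by Li \cite{Li2}.

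\begin{lemma}\label{lem:local}
Let $\lambda$ be an edge labeling of $Q$ in which edges with the same lower endpoint have distinct labels, and consecutive edges have distinct labels. Suppose that for all $x\lessdot z\le y$, the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\lambda(x\lessdot z)\preceq\lambda(x\lessdot z')$ whenever $x\lessdot z'\le y$;
\item $\lambda(x\lessdot z)\preceq\lambda(z\lessdot w)$ whenever $z\lessdot w\le y$.
\end{enumerate}
Then $\lambda$ is an EL-labeling.
\end{lemma}

\begin{proof}
The {\itshape greedy chain} of $[x,y]$ starts at $x$ and always follows the edge of smallest label which stays in $[x,y]$. It is increasing because (i) implies (ii), and its first edge satisfies \ref{EL2}.

We show by induction on the length of $[x,y]$ that any increasing maximal chain $x\lessdot z\lessdot\cdots\lessdot y$ is greedy. This is clear for length one. Otherwise the part of the chain from $z$ to $y$ is greedy by induction, so its first label is the smallest among the edges $z\lessdot w\le y$. This label exceeds $\lambda(x\lessdot z)$, so (ii) holds. Hence (i) holds, and the whole chain is greedy.
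\end{proof}

The second lemma is an abstract form of Case 2 in Karp and Machacek's proof that their labeling is an EL-labeling \cite[Section 2.2]{KM}.

\begin{definition}\label{def:source}
Let $\lambda$ be an edge labeling of $Q$ with label set $\Lambda_\alpha\sqcup\Lambda_\beta$, where every element of $\Lambda_\alpha$ precedes every element of $\Lambda_\beta$. An edge has {\itshape type $\alpha$} or {\itshape type $\beta$} according to its label. A minimal element $v$ of $Q$ is a {\itshape source} of $y\in Q$ if $v\le y$ and no edge $v\lessdot z$ with $z\le y$ has type $\alpha$.
\end{definition}

\begin{lemma}\label{lem:threshold}
In the setting of Definition~\ref{def:source}, suppose that $\lambda$ is an EL-labeling of $Q$. Suppose also that the minimal elements of $Q$ are totally ordered so that every $y\in Q$ has exactly one source, namely the first minimal element $v\le y$. Label each edge $\hat0\lessdot v$ by $v$, and order the labels as in \eqref{eq:sandwich}. Then we obtain an EL-labeling of $\widehat Q$.
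\end{lemma}

\begin{proof}
Only the intervals $[\hat0,y]$ need to be checked. A maximal chain $\hat0\lessdot v\lessdot\cdots\lessdot y$ is increasing if and only if its part above $v$ is the increasing chain of $[v,y]$ and does not begin with an edge of type $\alpha$. By \ref{EL2} for $[v,y]$, the latter condition holds exactly when $v$ is a source of $y$. This gives \ref{EL1} for $[\hat0,y]$. The source is the first minimal element below $y$, which gives \ref{EL2}.
\end{proof}

\subsection{Edge labeling}

We prove Theorem~\ref{thm:omega} for a larger family of posets, in which the allowed places to cut are prescribed arbitrarily.

\begin{definition}\label{def:QnT}
The {\itshape bars} of an ordered set partition $x=A_1|\cdots|A_k$ of $[n]$ are the numbers $|A_1|+\cdots+|A_i|$ for $1\le i<k$. If $p$ is a bar of $x$, we obtain $x\setminus p$ by merging the two blocks on either side of it. For $T\subseteq[n-1]$, let $Q_{n,T}$ be the poset of ordered set partitions of $[n]$ whose bars all lie in $T$, with cover relations $x\lessdot x\setminus p$.
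\end{definition}

The minimal elements of $Q_{n,T}$ are those whose set of bars equals $T$, and the maximum has a single block. An interval $[x,y]$ is the Boolean algebra on the bars of $x$ which are not bars of $y$. We have $\Omega_n^{(d)}=\widehat Q_{n,T}$ for $T=\{d,2d,\dots,n-d\}$.

\begin{definition}\label{def:labels}
Let $p$ be a bar of $x\in Q_{n,T}$, with block $A$ immediately to its left and block $B$ immediately to its right. We give the edge $x\lessdot x\setminus p$ the label
$$
\lambda_p(x):=\begin{cases}
(\alpha,\max A,p), & \text{if $\max A>\min B$};\\
(\beta,p), & \text{if $\max A<\min B$}.
\end{cases}
$$
The labels are totally ordered as follows:
\begin{itemize}[itemsep=2pt]
\item every label $(\alpha,a,p)$ precedes every label $(\beta,q)$;
\item $(\alpha,a,p)\prec(\alpha,b,q)$ if $a>b$, or if $a=b$ and $p<q$; and
\item $(\beta,p)\prec(\beta,q)$ if $p<q$.
\end{itemize}
The {\itshape word} of $x$ is the permutation obtained by writing each block in increasing order and erasing the bars. We order the minimal elements of $Q_{n,T}$ lexicographically by their words. Finally, we label $\hat0\lessdot v$ by $v$, placing these labels as in \eqref{eq:sandwich}.
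\end{definition}

\begin{example}
The labels along the two chains from each permutation to the maximum of $\Omega_3$ are listed below. In each row, the chain on the left is increasing and the chain on the right is not.
$$
\begin{array}{c|l|l}
1|2|3 & (\beta,1),\ (\beta,2) & (\beta,2),\ (\beta,1)\\
1|3|2 & (\alpha,3,2),\ (\beta,1) & (\beta,1),\ (\alpha,3,2)\\
2|1|3 & (\alpha,2,1),\ (\beta,2) & (\beta,2),\ (\alpha,2,1)\\
2|3|1 & (\alpha,3,2),\ (\alpha,2,1) & (\beta,1),\ (\alpha,3,2)\\
3|1|2 & (\alpha,3,1),\ (\alpha,3,2) & (\beta,2),\ (\alpha,3,1)\\
3|2|1 & (\alpha,3,1),\ (\alpha,3,2) & (\alpha,2,2),\ (\alpha,3,1)
\end{array}
$$
Only in the first row does the increasing chain remain increasing when the edge from $\hat0$ is prepended.
\end{example}

Removing one bar can change the label of another bar, and even its type. The order in Definition~\ref{def:labels} is chosen so that such changes do no harm.

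\begin{lemma}\label{lem:exchange}
Let $p$ and $q$ be distinct bars of $x$. Then either $\lambda_q(x\setminus p)=\lambda_q(x)$, or both of these labels are greater than $\lambda_p(x)$. In particular,
\begin{equation}\label{eq:exchange}
\lambda_p(x)\prec\lambda_q(x)\quad\iff\quad\lambda_p(x)\prec\lambda_q(x\setminus p).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ and $C$ be the blocks immediately to the left and right of $p$. If $q$ borders neither of them, then its label does not change. Two cases remain.

{\itshape Case 1: $q$ lies between a block $A$ and $B$.} If $\max A>\min B$, then the label of $q$ is $(\alpha,\max A,q)$ both before and after merging $B$ and $C$. Suppose instead that $\max A<\min B$, so that $\lambda_q(x)=(\beta,q)$. If $p$ has type $\beta$, then $\min(B\cup C)=\min B$, and the label of $q$ does not change. If $p$ has type $\alpha$, then $\lambda_p(x)=(\alpha,\max B,p)$, while $\lambda_q(x\setminus p)$ is $(\beta,q)$ or $(\alpha,\max A,q)$. Both of these are greater than $\lambda_p(x)$, because $\max A<\max B$.

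{\itshape Case 2: $q$ lies between $C$ and a block $D$.} If $\max C>\max B$, then $\max(B\cup C)=\max C$, and the label of $q$ does not change. Otherwise $\max B>\max C\ge\min C$, so $\lambda_p(x)=(\alpha,\max B,p)$. Each of $\lambda_q(x)$ and $\lambda_q(x\setminus p)$ is one of
$$
(\beta,q),\qquad(\alpha,\max C,q),\qquad(\alpha,\max B,q).
$$
All three are greater than $\lambda_p(x)$, because $\max C<\max B$ and $p<q$.
\end{proof}

\begin{theorem}\label{thm:QnT}
For every $T\subseteq[n-1]$, the labeling in Definition~\ref{def:labels} is an EL-labeling of $\widehat Q_{n,T}$. In particular, Theorem~\ref{thm:omega} holds.
\end{theorem}

\begin{proof}
We first apply Lemma~\ref{lem:local} to $Q_{n,T}$. Each label records the bar being removed, so the distinctness hypotheses hold. Let $z=x\setminus p\le y$, and let $q$ range over the bars of $z$ which are not bars of $y$. Condition (i) says that the left side of \eqref{eq:exchange} holds for all such $q$, and condition (ii) says the same of the right side. Hence $\lambda$ is an EL-labeling of $Q_{n,T}$.

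Next we apply Lemma~\ref{lem:threshold}. Let $y\in Q_{n,T}$, and let $v\le y$ be minimal. The word of $v$ is obtained from the word of $y$ by permuting the entries within each block of $y$. By Definition~\ref{def:labels}, $v$ is a source of $y$ if and only if its word is increasing on each of these blocks, that is, if and only if $v$ and $y$ have the same word. There is exactly one such $v$, obtained by cutting the word of $y$ at the positions in $T$. It is lexicographically first among the minimal elements below $y$.
\end{proof}

\begin{remark}
By \eqref{eq:exchange}, Lemma~\ref{lem:local} also applies to $Q_{n,T}$ with the order on labels reversed. So each interval of $Q_{n,T}$ has one decreasing maximal chain, which begins with the largest available label. Therefore the decreasing maximal chains of $\widehat Q_{n,T}$ correspond to the minimal elements all of whose bars have type $\alpha$, that is, to the permutations with descent set $T$. This agrees with the known M\"obius function of a rank-selected Boolean algebra (see \cite{Wa}).
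\end{remark}

\section{Perfectly centered polytopes}\label{sec:centered}

\noindent In this section we prove Theorem~\ref{thm:centered} and Corollary~\ref{cor:orbit}. The labels will be ratios of two inner products. Ordering by such ratios is a familiar device from line shellings \cite{BM} and from Dyer's reflection orders \cite{Dy}. Here the denominators are chosen so as to verify the hypothesis of Lemma~\ref{lem:local}.

\subsection{Background}

Let $P$ be a polytope in a Euclidean space $V$, and let $Q_P$ be the poset of its nonempty faces, including $P$ itself. The face lattice of $P$ is $\widehat Q_P$. For $F\in Q_P$, let $\dir F$ be the linear span of $F-F$. Let $c_F$ be the point of the affine hull of $F$ closest to the origin, that is, the unique point of this affine hull orthogonal to $\dir F$.

\begin{definition}\label{def:centered}
The polytope $P$ is {\itshape perfectly centered} if $c_F$ lies in the relative interior of $F$ for every $F\in Q_P$.
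\end{definition}

Broadie \cite{Br} used this condition to construct antiprisms. The name comes from Fukuda and Weibel \cite{FW}, who state it in terms of normal cones. Translating by $-c_P$ and replacing $V$ by $\dir P$ preserves the condition, so we may assume when convenient that $P$ is full-dimensional with the origin in its interior.

Let $P$ be perfectly centered. For $F\lessdot G$ in $Q_P$, set
$$
u_{F,G}:=c_G-c_F.
$$
This vector lies in $\dir G$, and it is nonzero because $c_G\notin F$. Both $c_F$ and $c_G$ are orthogonal to $\dir F$, and $c_G$ is orthogonal to $\dir G$. Hence
\begin{equation}\label{eq:u}
u_{F,G}\perp\dir F,\qquad \dir G=\dir F\oplus\R u_{F,G},\qquad \ip{c_F}{u_{F,G}}=-|u_{F,G}|^2.
\end{equation}

\begin{lemma}\label{lem:cone}
Let $F\le H$ in $Q_P$, and let $\xi\perp\dir F$. Then $\ip{\xi}{\cdot}$ attains its minimum over $H$ on $F$ if and only if $\ip{\xi}{u_{F,G}}\ge0$ whenever $F\lessdot G\le H$. If all these inequalities are strict, then the minimum is attained only on $F$.
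\end{lemma}

\begin{proof}
Since $c_F$ lies in the relative interior of $F$, the tangent cone $\R_{\ge0}(H-c_F)$ has lineality space $\dir F$, and its faces are the cones $\R_{\ge0}(G-c_F)$ for $F\le G\le H$. Modulo $\dir F$, its extreme rays therefore correspond to the faces $G$ with $F\lessdot G\le H$, and $u_{F,G}$ generates the ray corresponding to $G$. So the cone is generated by $\dir F$ together with these vectors $u_{F,G}$. Both statements follow.
\end{proof}

The next fact is known (see \cite{FW}); we include the short proof.

\begin{lemma}\label{lem:polar}
If $P$ is full-dimensional and perfectly centered, then so is its polar $P^*$.
\end{lemma}

\begin{proof}
The origin lies in the interior of $P^*$. Every nonempty proper face of $P^*$ has the form
$$
F^\diamond=\{y\in P^*:\ip{y}{x}=1\text{ for all }x\in F\}
$$
for a nonempty proper face $F$ of $P$. Apply Lemma~\ref{lem:cone} with $H=P$ and $\xi=-c_F$, using \eqref{eq:u}. We find that $\ip{c_F}{\cdot}$ attains its maximum $|c_F|^2>0$ over $P$ precisely on $F$. This means that $c_F/|c_F|^2$ lies in the relative interior of $F^\diamond$. It is also the point closest to the origin on the hyperplane $\{y:\ip{y}{c_F}=1\}$, which contains $F^\diamond$. Hence it equals $c_{F^\diamond}$.
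\end{proof}

\subsection{Construction of the labeling}

\begin{definition}\label{def:slope}
Let $P$ be perfectly centered, and let $\omega\in V$. We label each edge $F\lessdot G$ of $Q_P$ by the real number
$$
\lambda(F\lessdot G):=\frac{\ip{\omega}{u_{F,G}}}{|u_{F,G}|^2}.
$$
We choose $\omega$ so that all labels are nonzero, the distinctness hypotheses of Lemma~\ref{lem:local} hold, and $\ip{\omega}{\cdot}$ takes distinct values at the vertices of $P$. Negative labels have type $\alpha$, and positive labels have type $\beta$. We order the vertices by increasing $\ip{\omega}{\cdot}$, and label the edges leaving $\hat0$ as in Lemma~\ref{lem:threshold}.
\end{definition}

The conditions on $\omega$ exclude only finitely many hyperplanes. Indeed, by \eqref{eq:u}, the vectors $u_{F,G}$ and $u_{F,G'}$ are linearly independent for $G\neq G'$, and $u_{F,G}$ is orthogonal to $u_{G,K}$.

\begin{theorem}\label{thm:slope}
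The labeling in Definition~\ref{def:slope} is an EL-labeling of the face lattice of $P$.
\end{theorem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:local} on $Q_P$. Fix $F\lessdot G\le H$, and put $t:=\lambda(F\lessdot G)$. Let $\xi$ be the orthogonal projection of $\omega+tc_F$ onto $(\dir F)^\perp$. For every face $G'$ covering $F$, \eqref{eq:u} gives
\begin{equation}\label{eq:first}
\ip{\xi}{u_{F,G'}}=\ip{\omega+tc_F}{u_{F,G'}}=|u_{F,G'}|^2\big(\lambda(F\lessdot G')-t\big).
\end{equation}
Taking $G'=G$ shows that $\xi\perp u_{F,G}$, and hence $\xi\perp\dir G$.

Now let $K$ cover $G$. The vector $u_{G,K}$ is orthogonal to $\dir G$, which contains both $\dir F$ and $c_G-c_F$. Therefore
\begin{equation}\label{eq:second}
\ip{\xi}{u_{G,K}}=\ip{\omega+tc_G}{u_{G,K}}=|u_{G,K}|^2\big(\lambda(G\lessdot K)-t\big).
\end{equation}
By Lemma~\ref{lem:cone} and \eqref{eq:first}, condition (i) of Lemma~\ref{lem:local} says that $\ip{\xi}{\cdot}$ attains its minimum over $H$ on $F$. By Lemma~\ref{lem:cone} and \eqref{eq:second}, condition (ii) says that it attains this minimum on $G$. These are equivalent, because $\ip{\xi}{\cdot}$ is constant on $G\supset F$. Thus $\lambda$ is an EL-labeling of $Q_P$.

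A vertex $v$ of a face $H$ is a source of $H$ if and only if $\ip{\omega}{u_{v,E}}>0$ for every edge $E$ of $H$ containing $v$. By Lemma~\ref{lem:cone} and the choice of $\omega$, this holds exactly when $v$ minimizes $\ip{\omega}{\cdot}$ over $H$. So Lemma~\ref{lem:threshold} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
We may assume that $P$ is full-dimensional. The dual of the face lattice of $P$ is the face lattice of $P^*$. By Lemma~\ref{lem:polar}, Theorem~\ref{thm:slope} applies to both $P$ and $P^*$.
\end{proof}

\subsection{Reflection groups and buildings}

We use standard facts about finite reflection groups from \cite[Chapter 1]{Hu}. A vector is {\itshape dominant} if it has nonnegative inner product with every simple root. Each orbit contains exactly one dominant vector.

\begin{proposition}\label{prop:orbit}
Let $W$ be a finite reflection group acting on $V$, and let $x\in V$. Then $\conv(Wx)$ is perfectly centered. In particular, Corollary~\ref{cor:orbit} holds.
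\end{proposition}

\begin{proof}
We may take $x$ to be dominant. Let $F$ be the face on which $\ip{\xi}{\cdot}$ is maximized. After acting by $W$, we may assume that $\xi$ is dominant as well. Let $J$ be the set of simple roots orthogonal to $\xi$, and let $W_J$ be the group generated by their reflections. Then $W_J$ preserves $F$.

We recall why $F\cap Wx=W_Jx$. Each $W_J$-orbit in $F\cap Wx$ contains a point $y$ with $\ip{y}{a}\ge0$ for all $a\in J$. For a simple root $a\notin J$ with reflection $s_a$, we have $\ip{\xi}{a}>0$ and $\ip{\xi}{s_ay}\le\ip{\xi}{y}$, so again $\ip{y}{a}\ge0$. Hence $y$ is dominant, and $y=x$.

The average $b$ of the points of $W_Jx$ thus lies in the relative interior of $F$. It is fixed by $W_J$, so it is orthogonal to $J$. Since $wx-x$ lies in the span of $J$ for every $w\in W_J$, we get $b\perp\dir F$. Therefore $b=c_F$.
\end{proof}

\begin{example}\label{eg:means}
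For the permutohedron, $c_F$ is constant on each block of the ordered set partition $F$, with value the average of the positions occupied by that block. If $G$ arises by merging a block $A$ with the next block $B$, then $u_{F,G}$ equals $|B|/2$ on $A$, equals $-|A|/2$ on $B$, and vanishes elsewhere. Writing $\bar\omega_A$ for the average of $\omega$ over $A$, we obtain
$$
\lambda(F\lessdot G)=\frac{2(\bar\omega_A-\bar\omega_B)}{|A|+|B|}.
$$
This gives a second EL-labeling of $\Omega_n$. It does not replace Definition~\ref{def:labels} when $d\ge2$, because many minimal elements of $\Omega_n^{(d)}\setminus\{\hat0\}$ may have decreasing block averages.
\end{example}

Bj\"orner \cite{Bj84} proved that finite buildings are shellable. The faces of a building under reverse inclusion are the same as its residues under inclusion, and we can lift our labeling to this poset. We refer to \cite[Chapter 5]{AB} for terminology.

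\begin{corollary}\label{cor:building}
The poset of residues of a finite building, ordered by inclusion and with a minimum adjoined, is EL-shellable.
\end{corollary}

\begin{proof}
Let the building have type $(W,S)$. Take $x$ in the open dominant chamber, and let $P:=\conv(Wx)$. By the proof of Proposition~\ref{prop:orbit}, $Q_P$ is the poset of cosets $wW_J$ of standard parabolic subgroups. In Definition~\ref{def:slope}, choose $\omega$ with $-\omega$ in the open dominant chamber. Then $\ip{\omega}{wsx}>\ip{\omega}{wx}$ whenever $s\in S$ and $ws$ is longer than $w$. So the source of a coset is its shortest element.

Fix a chamber $C$ of the building, and let $\rho(D)\in W$ be the Weyl distance from $C$ to a chamber $D$. The map $\rho$ sends each residue $R$ of type $J$ onto a coset of $W_J$. Exactly one chamber of $R$, the projection of $C$ onto $R$, is sent to the shortest element of this coset \cite[Section 5.3]{AB}.

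If $R\subseteq R'$ have types $J\subseteq J'$, then both $[R,R']$ and $[\rho(R),\rho(R')]$ are identified with the sets between $J$ and $J'$. Hence pulling back $\lambda$ along $\rho$ gives an EL-labeling of the poset of residues. A chamber $D\in R$ is a source of $R$ if and only if $\rho(D)$ is the source of $\rho(R)$, so the projection of $C$ is the only source of $R$. It is the first chamber of $R$ when we order chambers by increasing $\ip{\omega}{\rho(D)x}$, breaking ties arbitrarily. Now apply Lemma~\ref{lem:threshold}.
\end{proof}

\section{Vertex-decomposable complexes}\label{sec:vd}

\noindent In this section we prove Theorem~\ref{thm:vd}. The edges of type $\alpha$ will be those which remove a shedding vertex.

\subsection{Background}

For a simplicial complex $\Delta$, let $Q_\Delta$ be the poset of its faces, including the empty face, under reverse inclusion. Its minimal elements are the facets. If $\Delta$ is the boundary complex of the polar of a simple polytope $P$, then $\widehat Q_\Delta$ is the face lattice of $P$. The {\itshape deletion} and {\itshape link} of a vertex $s$ are
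$$
\del(s):=\{\sigma\in\Delta:s\notin\sigma\}\qquad\text{and}\qquad\lk(s):=\{\sigma\in\del(s):\sigma\cup\{s\}\in\Delta\}.
$$

\begin{definition}[\cite{PB,BW97}]\label{def:vd}
A pure complex $\Delta$ is {\itshape vertex-decomposable} if it is a simplex (possibly $\{\varnothing\}$), or if it has a vertex $s$ such that $\del(s)$ and $\lk(s)$ are vertex-decomposable and every facet of $\del(s)$ is a facet of $\Delta$. Such an $s$ is a {\itshape shedding vertex}.
\end{definition}

\subsection{Construction of the labeling}

\begin{definition}\label{def:vdlabels}
Let $\Delta$ be pure and vertex-decomposable, and fix a total order on its vertices. The labels of type $\alpha$ are $(\alpha,1)\prec(\alpha,2)\prec\cdots$. They are followed by the labels $(\beta,v)$ of type $\beta$, in the order of the vertices $v$. Set $(\alpha,j)^+:=(\alpha,j+1)$ and $(\beta,v)^+:=(\beta,v)$. We recursively define the label $\lambda_\Delta(\sigma,v)$ of the edge $\sigma\lessdot\sigma\setminus\{v\}$, along with an order on the facets.
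\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item If $\Delta$ is a simplex, then $\lambda_\Delta(\sigma,v):=(\beta,v)$.
\item Otherwise, choose a shedding vertex $s$, and set
$$
\lambda_\Delta(\sigma,v):=\begin{cases}
(\alpha,1), & \text{if $v=s$};\\
\lambda_{\lk(s)}(\sigma\setminus\{s\},v)^+, & \text{if $s\in\sigma$ and $v\neq s$};\\
\lambda_{\del(s)}(\sigma,v)^+, & \text{if $s\notin\sigma$}.
\end{cases}
$$
The facets of $\del(s)$ come first, in their recursively defined order. The facets containing $s$ follow, in the order given by $\lk(s)$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:vd}]
We show that $\lambda_\Delta$ and the facet order satisfy the hypotheses of Lemma~\ref{lem:threshold}, by induction on the number of vertices. If $\Delta$ is a simplex, then the increasing chain of an interval removes vertices in increasing order, and the only facet is the source of every face.

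Otherwise, let $s$ be the chosen shedding vertex. The operation $^+$ preserves the order and the types of labels, and its values are greater than $(\alpha,1)$. Consider an interval $[\sigma,\tau]$ of $Q_\Delta$, so that $\tau\subseteq\sigma$. If $s\in\tau$ or $s\notin\sigma$, then up to $^+$ it is a labeled interval for $\lk(s)$ or $\del(s)$, respectively, and we are done by induction. If $s\in\sigma\setminus\tau$, then every maximal chain has exactly one edge labeled $(\alpha,1)$, and all of its other labels are greater. So a maximal chain is increasing if and only if it first removes $s$, and then follows the increasing chain of $[\sigma\setminus\{s\},\tau]$ in $Q_{\del(s)}$. This proves \ref{EL1} and \ref{EL2}.

It remains to find the sources of a face $\tau$. If $s\in\tau$, they correspond to the sources of $\tau\setminus\{s\}$ in $\lk(s)$, and the claim follows by induction. Suppose that $s\notin\tau$. A facet containing $s$ is not a source of $\tau$, since removing $s$ is an edge of type $\alpha$. The remaining facets of $\Delta$ are exactly the facets of $\del(s)$. By induction, just one of them is a source of $\tau$, namely the first one containing $\tau$. It also precedes every facet containing $s$, as required.
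\end{proof}

\begin{corollary}\label{cor:vd}
The face lattices of nestohedra and of generalized associahedra are EL-shellable. Moreover, $\widehat Q_\Delta$ is EL-shellable when $\Delta$ is the independence complex of a matroid, a subword complex, or the order complex of a graded CL-shellable poset.
\end{corollary}

\begin{proof}
Matroid complexes \cite{PB}, subword complexes \cite{KnM}, and order complexes of CL-shellable posets \cite[Theorem 11.6]{BW97} are vertex-decomposable. A generalized associahedron is simple, and the boundary complex of its polar is a subword complex \cite{CLS}. A nestohedron is simple, and the boundary complex of its polar is obtained from a join of boundaries of simplices by stellar subdivisions \cite{FM}. Both joins and stellar subdivisions preserve vertex decomposability \cite{PB}. In each case we apply Theorem~\ref{thm:vd}.
\end{proof}

\begin{remark}
The poset $Q_{n,T}$ is the poset of chains of a rank-selected Boolean algebra, under reverse inclusion. Since rank selection preserves CL-shellability \cite{BW83}, Corollary~\ref{cor:vd} gives another proof of Theorem~\ref{thm:omega}, with less explicit labels.

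On the other hand, Theorem~\ref{thm:vd} does not imply Corollary~\ref{cor:orbit}, even for simple polytopes. For $m\ge2$, the polytope
$$
\{x\in[0,2]^{2m+1}:x_1+\cdots+x_{2m+1}=2m+1\}
$$
is simple, and it is the convex hull of an orbit of the symmetric group. De Loera and Klee \cite{DK} showed that the boundary complex of its polar is not vertex-decomposable.
\end{remark}

\begin{remark}
Theorem~\ref{thm:centered} does not reach every combinatorial type of polytope. A perfectly centered polytope has an antiprism \cite{Br}, and Dobbins \cite{Do} constructed a polytope which has none. We do not know whether the face lattice of every simple polytope is EL-shellable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, {\itshape Buildings: Theory and Applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem{Bj80} A. Bj\"orner, Shellable and Cohen--Macaulay partially ordered sets, {\itshape Trans. Amer. Math. Soc.} 260 (1980), 159--183.

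\bibitem{Bj84} A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, {\itshape Adv. Math.} 52 (1984), 173--212.

\bibitem{BW83} A. Bj\"orner and M. Wachs, On lexicographically shellable posets, {\itshape Trans. Amer. Math. Soc.} 277 (1983), 323--341.

\bibitem{BW97} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and posets II, {\itshape Trans. Amer. Math. Soc.} 349 (1997), 3945--3975.

\bibitem{Br} M. N. Broadie, A theorem about antiprisms, {\itshape Linear Algebra Appl.} 66 (1985), 99--111.

\bibitem{BM} H. Bruggesser and P. Mani, Shellable decompositions of cells and spheres, {\itshape Math. Scand.} 29 (1971), 197--205.

\bibitem{CLS} C. Ceballos, J.-P. Labb\'e, and C. Stump, Subword complexes, cluster complexes, and generalized multi-associahedra, {\itshape J. Algebraic Combin.} 39 (2014), 17--51.

\bibitem{DK} J. A. De Loera and S. Klee, Transportation problems and simplicial polytopes that are not weakly vertex-decomposable, {\itshape Math. Oper. Res.} 37 (2012), 670--674.

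\bibitem{Do} M. G. Dobbins, Antiprismless, or: reducing combinatorial equivalence to projective equivalence in realizability problems for polytopes, {\itshape Discrete Comput. Geom.} 57 (2017), 966--984.

\bibitem{Dy} M. J. Dyer, Hecke algebras and shellings of Bruhat intervals, {\itshape Compositio Math.} 89 (1993), 91--115.

\bibitem{FM} E. M. Feichtner and I. M\"uller, On the topology of nested set complexes, {\itshape Proc. Amer. Math. Soc.} 133 (2005), 999--1006.

\bibitem{FW} K. Fukuda and C. Weibel, $f$-vectors of Minkowski additions of convex polytopes, {\itshape Discrete Comput. Geom.} 37 (2007), 503--516.

\bibitem{Hu} J. E. Humphreys, {\itshape Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem{KM} S. N. Karp and J. Machacek, Shelling the $m=1$ amplituhedron, arXiv preprint, 2021.

\bibitem{KnM} A. Knutson and E. Miller, Subword complexes in Coxeter groups, {\itshape Adv. Math.} 184 (2004), 161--176.

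\bibitem{Li1} T. Li, CL-shellable posets with no EL-shellings, arXiv:1907.06833.

\bibitem{Li2} T. Li, EL-shelling on comodernistic lattices, arXiv:1907.06824.

\bibitem{PB} J. S. Provan and L. J. Billera, Decompositions of simplicial complexes related to diameters of convex polyhedra, {\itshape Math. Oper. Res.} 5 (1980), 576--594.

\bibitem{Ro} G. Rossi, Beyond geometric lattices: pseudo-atoms and redundant join representations in the face lattice of the permutohedron, arXiv:2611.25741.

\bibitem{SS} B. E. Sagan and S. Sundaram, Ordered set partition posets, arXiv preprint, 2025.

\bibitem{Wa} M. L. Wachs, Poset topology: tools and applications, in {\itshape Geometric Combinatorics}, IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 497--615.

\bibitem{Zi} G. M. Ziegler, {\itshape Lectures on Polytopes}, Grad. Texts in Math. 152, Springer, 1995.

\end{thebibliography}

\end{document}
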